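\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{prob*}{Problem}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathscr O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
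\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Self-dual finite flat models]{Self-dual finite flat models and\\ topological flatness of polarized deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite Galois module over a $p$-adic field is called flat if it is the generic fiber of a finite flat group scheme. Once the absolute ramification index $e$ reaches $p-1$, this group scheme need not be unique, and a pairing on the Galois module need not extend to it. We prove that a flat Galois module with a perfect alternating pairing always has a self-dual model when $e\neq p-1$, and we determine the obstruction when $e=p-1$. We deduce that, over any $p$-adic field, every flat representation in $GSp_{2g}(\ol\FF_p)$ with cyclotomic multiplier has a symplectic Barsotti--Tate lift, and that its flat deformation ring is topologically flat. For odd $p$ we also solve the lifting problem for orthogonal and conjugate self-dual representations.
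\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\QQ_p$, with absolute Galois group $\Gamma_K$ and ramification index $e$. The $p$-power torsion of an abelian variety with good reduction over $K$ consists of \emph{flat} Galois modules, that is, of generic fibers of finite flat group schemes over $\OO_K$. In deformation theory, beginning with Ramakrishna \cite{Ram93}, flatness serves as the torsion substitute for the condition of being Barsotti--Tate. To justify the substitution one wants to know that flat representations lift to Barsotti--Tate ones. For $GL_n$ this follows, with no restriction on $e$, from Kisin's theory of finite flat models \cite{Kis09} and the local models of Pappas and Rapoport \cite{PR03}. But the representations that come from geometry carry pairings, and then one wants the pairing to lift as well.

Several lifting results are known for groups other than $GL_n$. Booher \cite{Boo19} constructs symplectic and orthogonal lifts in the Fontaine--Laffaille range, where $K$ is unramified. Lin \cite{Lin22} constructs crystalline lifts of irreducible representations valued in reductive groups, but, as in the theorem of Emerton and Gee \cite{EG23} for $GL_n$, the Hodge--Tate weights are not prescribed. Levin \cite{Lev15} extends Kisin's moduli spaces to reductive groups and describes their local structure. In the symplectic case these spaces parametrize \emph{self-dual} models, so they yield a lift only when such a model is known to exist. If $e<p-1$, then it does exist, because models are unique by Raynaud's theorem \cite{Ray74}. For larger $e$, Cartier duality is an order-reversing involution on a partially ordered set of models, and it has no evident fixed point. We are thus faced with the following problem, which to our knowledge has remained open for $e\geq p-1$.

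\begin{prob*}
Does a flat Galois module with a perfect pairing have a finite flat model on which the pairing is perfect? Does a flat mod $p$ representation with a perfect pairing lift, together with the pairing, to a Barsotti--Tate representation?
\end{prob*}

For alternating pairings we answer the second question in the affirmative for every $K$, including when $p=2$. Let $\chi$ denote the $p$-adic cyclotomic character and $\omega$ its reduction. Call a $\ZZ_p$-algebra $R$ \emph{topologically flat} if $\Spec R[1/p]$ is dense in $\Spec R$.

\begin{mthm}
Let $\FF$ be a finite field of characteristic $p$, and let $\ol\rho\colon\Gamma_K\to GSp_{2g}(\FF)$ be a flat representation with multiplier $\omega$. Then $\ol\rho$ has a Barsotti--Tate lift $\Gamma_K\to GSp_{2g}(\ol\ZZ_p)$ with multiplier $\chi$. Moreover, the ring classifying the flat symplectic lifts of $\ol\rho$ with multiplier $\chi$ is topologically flat.
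\end{mthm}

In other words, the flat and the Barsotti--Tate deformation rings of $\ol\rho$ agree up to nilpotents. We prove this in \eqref{st:lift} and \eqref{st:topflat}. There we also treat, for odd $p$, orthogonal representations, and representations that are conjugate self-dual with respect to an unramified or ramified quadratic extension. For these types there are obstructions to lifting, and we list all of them.

The answer to the first question requires no extension of coefficients, and it applies to modules of any exponent. It turns out that exactly one value of $e$ is exceptional.

\begin{thm*}
Let $V$ be a flat $\Gamma_K$-module of $p$-power order with a perfect, alternating, equivariant pairing $V\times V\to\mu_{p^\infty}$.
\begin{enumerate}
\item If $e\neq p-1$, then $V$ has a finite flat model $G$ such that the pairing extends to an isomorphism of $G$ with its Cartier dual.
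\item If $e=p-1$, then such a model exists if and only if $N^\perp/N$ has no nonzero unramified submodule, where $N$ is a maximal isotropic $\Gamma_K$-submodule of $V$.
\end{enumerate}
\end{thm*}

This is \eqref{st:models}, where the residue field of $K$ may be any perfect field.

Both theorems rest on one statement about lattices. Finite flat models correspond to certain lattices in an \'etale $\varphi$-module, and Cartier duality corresponds to passage to the dual lattice. Take a model which is contained in its dual and is maximal among the models with this property. We show in \eqref{st:key} that for $e\geq p$ it is then maximal among \emph{all} lattices contained in their duals. So the only obstructions to self-duality are the classical ones from the theory of forms over a local field, and for alternating forms there are none. The d\'evissage used here is standard in the theory of Witt groups \cite{QSS79}; the new point is the description \eqref{st:simple} of the quotient of two adjacent models. To lift a self-dual model we then follow Kisin \cite{Kis09} and Levin \cite{Lev15} in reducing to a local model, whose topological flatness we check by lifting diagonal lattices, as G\"ortz does in \cite{Gor05}.

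The paper is organized as follows. In \S\ref{s:reps} we define the representations and deformation rings to be studied, and in \S\ref{s:kisin} we review their translation into semilinear algebra. In \S\ref{s:locmod} we lift self-dual models to characteristic $0$. In \S\ref{s:main} we derive the main results from the theorem on maximal lattices, which is proved in \S\ref{s:lattices}.

\subsection*{Notation}
From now on $K$ is a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$ and absolute ramification index $e$. We put $W:=W(k)$. We fix a closed subfield $K_0\subset K$ with $[K:K_0]\leq 2$ and a sign $\varepsilon=\pm1$, and we distinguish four cases:
\begin{center}
\begin{tabular}{ll}
\emph{symplectic:} & $K=K_0$ and $\varepsilon=-1$;\\
\emph{orthogonal:} & $K=K_0$ and $\varepsilon=1$;\\
\emph{unramified unitary:} & $K/K_0$ is unramified quadratic;\\
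\emph{ramified unitary:} & $K/K_0$ is ramified quadratic.
\end{tabular}
\end{center}
In the symplectic case $p$ is arbitrary and all pairings and forms are required to be alternating. In the other three cases we assume $p\neq2$.

Whenever lifts or deformations are discussed, $k$ is assumed finite. In that situation $\OO$ is the ring of integers in a finite extension of $\QQ_p$ containing all conjugates of $K$, and $\FF$ is its residue field. A \emph{coefficient ring} is a complete Noetherian local $\OO$-algebra with residue field $\FF$. We enlarge $\OO$ when convenient.

\section{Polarized representations}\label{s:reps}

In this section we set up a common language for the four cases.

\subsection{Flat representations}
A \emph{model} of a finite $\ZZ_p[\Gamma_K]$-module $V$ is a finite flat commutative $\OO_K$-group scheme $G$ with an isomorphism $G(\ol K)\simeq V$. We say that $V$ is \emph{flat} if it has a model. Flatness passes to submodules, quotients, finite direct sums, and Cartier duals. A representation over a coefficient ring $A$ is \emph{flat} if its reductions modulo all open ideals of $A$ are flat. By \cite[2.3.1]{Ray74}, a representation on a finite free $\OO$-module is flat if and only if it is \emph{Barsotti--Tate}, that is, the Tate module of a $p$-divisible group over $\OO_K$.

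\subsection{Polarizations}\label{ss:pol}
Choose a uniformizer $\pi$ of $K$, subject to $\pi^2\in K_0$ in the ramified unitary case and to $\pi\in K_0$ otherwise. Choose compatible $p^i$th roots $\pi_i$ of $\pi$, and put $K_\infty:=\bigcup_iK(\pi_i)$ and $\Gamma_\infty:=\Gal(\ol K/K_\infty)$. Let $K_{0,\infty}$ be generated over $K_0$ by the $\pi_i^2$ in the ramified unitary case, and by the $\pi_i$ otherwise. Then $K_\infty=KK_{0,\infty}$ and $[K_\infty:K_{0,\infty}]=[K:K_0]$. In the unitary cases we fix $c\in\Gal(\ol K/K_{0,\infty})$ acting nontrivially on $K$, and in the other cases we put $c:=1$. Thus $c$ normalizes $\Gamma_K$ and $\Gamma_\infty$, and $c^2\in\Gamma_\infty$.

Let $V$ be a representation of $\Gamma_K$ over a ring $A$. We allow two situations: either $A=\ZZ/p^m$ and $V$ is finite, or $A$ is a finite field of characteristic $p$ or a coefficient ring and $V$ is finite free. A \emph{polarization} of $V$ is a perfect $A$-bilinear pairing $V\times V\to A$ such that
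\begin{equation}\label{disp:pol}
   \langle gx,cgc^{-1}y\rangle=\chi(g)\langle x,y\rangle
   \quad\text{and}\quad
   \langle x,c^2y\rangle=\varepsilon\chi(c)\langle y,x\rangle
\end{equation}
for all $g\in\Gamma_K$ and $x,y\in V$. For $c=1$ this is an alternating or symmetric pairing with multiplier $\chi$. In the unitary cases it is the usual notion, as in \cite[\S2.1]{CHT08}.

A subrepresentation $N$ is \emph{isotropic} if $\langle N,N\rangle=0$. For $N$ maximal isotropic we put $V_\an:=N^\perp/N$. This polarized representation has no nonzero isotropic subrepresentation, and hence is an orthogonal direct sum of irreducible representations. Any choice of $N$ will do in what follows.

\subsection{Obstructions}\label{ss:obs}
Let $k$ be finite, and let $V$ be a polarized representation of dimension $n$ over $\FF$. We shall consider the following conditions.
\begin{enumerate}
\renewcommand{\theenumi}{L\arabic{enumi}}
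\item\label{it:L1} In the orthogonal case, $n$ is even and the character $\det V\otimes\omega^{-n/2}$ is unramified.
\item\label{it:L2} In the ramified unitary case, $\varepsilon^n=1$.
\item\label{it:L3} If $e=p-1$, then $(V\otimes\ol\FF_p)_\an$ has no nonzero unramified subrepresentation.
\end{enumerate}
All three hold in the symplectic case. For \eqref{it:L3}, note that a nonzero unramified representation over $\ol\FF_p$ contains a stable line, and that every line is isotropic.

\subsection{Deformation rings}
Suppose in addition that $V$ is flat, and choose a basis of it. Attach to a coefficient ring $A$ the set of pairs, consisting of a flat action of $\Gamma_K$ on $A^n$ and a polarization, that reduce to the given pair on $V$. By Ramakrishna's criterion \cite{Ram93}, this functor is represented by a coefficient ring $R^\fl_V$, whose formation commutes with enlarging $\OO$. In the symplectic case one may instead fix the Gram matrix of the pairing, as in the Main Theorem. The ring $R_V^\fl$ is a power series ring over the ring so obtained, so the distinction does not affect our results.

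\section{Kisin modules}\label{s:kisin}

This section is mostly review. We recall the classification of finite flat group schemes and make explicit how it treats pairings.

\subsection{Rings}
For a $\ZZ_p$-algebra $A$, put $\fS_A:=(W\otimes_{\ZZ_p}A)[[u]]$, and write $\fS:=\fS_{\ZZ_p}$. Let $\varphi$ be the continuous $A$-algebra endomorphism of $\fS_A$ which is the Frobenius on $W$ and sends $u$ to $u^p$. It is finite free, with basis $1,u,\dotsc,u^{p-1}$.

Embed $\fS$ in the Witt vectors of the tilt of the completion of $\ol K$ by sending $u$ to $[(\pi_i)_i]$. Let $\OO_{\mathcal E}$ be the $p$-adic completion of $\fS[1/u]$, and let $\OO^\ur$ be the $p$-adic completion of its strict Henselization. The element $c$ preserves these rings and commutes with $\varphi$. It sends $u$ to $-u$ in the ramified unitary case and fixes $u$ otherwise. We extend its action $A$-linearly to $\fS_A$.

Let $E\in W[u]$ be the minimal polynomial of $\pi$, scaled so that $E(0)=p$. Then $c(E)=E$, and $E$ is congruent mod $p$ to a nonzero constant times $u^e$. By \cite[2.3.5]{Liu07}, applied to $K_0$, there is a unit $\ft\in\OO^\ur$ such that
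\begin{equation}\label{disp:t}
   \varphi(\ft)=E\ft\quad\text{and}\quad g(\ft)=\chi(g)\ft\quad\text{for all }g\in\Gal(\ol K/K_{0,\infty}).
\end{equation}

\subsection{Kisin lattices}\label{ss:lattices}
Throughout the paper, $\Lambda$ denotes either $\ZZ/p^m$ or a field of characteristic $p$; the field is required to be finite if $k$ is infinite. Then $\fS_\Lambda$ is a semilocal Gorenstein ring of dimension $1$, and $\fS_\Lambda/p$ is a finite product of discrete valuation rings with uniformizer $u$.

An \emph{\'etale $\varphi$-module} is a finitely generated $\fS_\Lambda[1/u]$-module $M$ with a semilinear endomorphism $\varphi$ whose linearization $\Phi\colon\varphi^*M\to M$ is bijective. For an $\fS_\Lambda$-submodule $L\subset M$, put $L^\varphi:=\Phi(\varphi^*L)$. A \emph{lattice} is a finitely generated submodule $L$ with $L[1/u]=M$. It is a \emph{Kisin lattice} if
\begin{equation}\label{disp:height}
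   EL\subset L^\varphi\subset L.
\end{equation}
Since $\varphi$ is flat, the operation $L\mapsto L^\varphi$ commutes with finite sums and intersections. Hence sums and intersections of two Kisin lattices are Kisin lattices. The same goes for the intersection of a Kisin lattice with an \'etale $\varphi$-submodule, and for its image in a quotient. These facts and the next lemma are well known; compare \cite{CL09} and \cite[2.1.7]{Kis09}.

\begin{lem}\label{st:bound}
If $pM=0$, then $u^eL\subset L'$ for any two Kisin lattices $L$ and $L'$ in $M$.
\end{lem}

\begin{proof}
We may assume $M\neq0$. Let $a$ be the least integer with $u^aL\subset L'$. By the theory of elementary divisors, the corresponding integer for $L^\varphi$ and $L'^\varphi$ is $pa$. But $u^{a+e}L^\varphi\subset u^eL'\subset L'^\varphi$. Hence $(p-1)a\leq e$.
\end{proof}

\subsection{Duality}\label{ss:duality}
By a \emph{form} on a module over $\fS_A$ or $\fS_A[1/u]$ we mean a perfect pairing $h$, valued in that ring, which is linear in the first variable and satisfies $h(y,x)=\varepsilon c(h(x,y))$. A \emph{polarization} of an \'etale $\varphi$-module $M$ is a form such that
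\begin{equation}\label{disp:hphi}
   h(\varphi x,\varphi y)=E\,\varphi\bigl(h(x,y)\bigr).
\end{equation}

Let $M$ be polarized, and for $L\subset M$ put
\[
   L^\sharp:=\{\,x\in M\mid h(x,L)\subset\fS_\Lambda\,\}.
\]
The functor $\Hom(-,\fS_\Lambda)$ is an exact duality on finitely generated modules without $u$-torsion. Hence $\sharp$ is an inclusion-reversing involution on the set of lattices, and for every lattice $L$ and $\fS_\Lambda[1/u]$-submodule $N$ we have
\begin{equation}\label{disp:capdual}
   (L\cap N)^\sharp=L^\sharp+N^\perp.
\end{equation}
We call a lattice $L$ \emph{integral} if $L\subset L^\sharp$, and \emph{self-dual} if $L=L^\sharp$.

By \eqref{disp:hphi} and flat base change, $(L^\varphi)^\sharp=E^{-1}(L^\sharp)^\varphi$. So the first inclusion in \eqref{disp:height} is equivalent to $(L^\sharp)^\varphi\subset L^\sharp$. Thus \emph{$L$ is a Kisin lattice if and only if $L$ and $L^\sharp$ are both stable under $\varphi$.} In particular, if $L$ is a Kisin lattice, then so is $L^\sharp$, and $L\cap L^\sharp$ is an integral Kisin lattice. Every integral Kisin lattice $L$ is contained in a maximal one, since the integral lattices containing $L$ lie in $L^\sharp$.

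\subsection{Finite flat group schemes}\label{ss:classification}
For a continuous representation $V$ of $\Gamma_\infty$ on a finitely generated $\ZZ_p$-module, put
\[
   D(V):=\bigl(V(-1)\otimes_{\ZZ_p}\OO^\ur\bigr)^{\Gamma_\infty}.
\]
By Fontaine \cite{Fon90}, $D$ is an exact equivalence onto the category of \'etale $\varphi$-modules over $\OO_{\mathcal E}$, and $D(V)\otimes_{\OO_{\mathcal E}}\OO^\ur=V(-1)\otimes\OO^\ur$. If $V$ is a representation over a finite coefficient ring $A$, then $V$ is free over $A$ if and only if $D(V)$ is free over $\fS_A[1/u]$; compare \cite[1.2.7]{Kis09}.

For $p>2$ the following is due to Kisin \cite[2.1.12, 2.2.7, 2.3.5]{Kis06} and Breuil \cite[3.4.3]{Bre02}. For $p=2$ see Kim \cite[\S4]{Kim12}, and also Lau \cite{Lau14} and Liu \cite{Liu13}. We use the covariant normalization.

\begin{thm}\label{st:classification}\hfill
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
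\item There is an exact equivalence $G\mapsto\bigl(\fM(G)\subset D(G(\ol K))\bigr)$ from finite flat commutative $\OO_K$-group schemes of $p$-power order to $p$-power torsion \'etale $\varphi$-modules equipped with a Kisin lattice.
\item Every $\Gamma_\infty$-equivariant homomorphism between flat $\Gamma_K$-modules is $\Gamma_K$-equivariant.
\item For a $p$-divisible group $X$ over $\OO_K$ with Tate module $T$, the $\fS$-module $\fM(X):=\varprojlim\fM(X[p^m])$ is free, and $\fM(X)/p^m=\fM(X[p^m])$. It is the only $\fS$-submodule of $D(T)$ that is spanned by an $\OO_{\mathcal E}$-basis and satisfies \eqref{disp:height}.\qed
\end{enumerate}
\end{thm}

Thus the models of a flat module $V$ correspond bijectively to the Kisin lattices in $D(V)$. If a finite ring acts on $V$, then the sum of the translates of a Kisin lattice is a Kisin lattice stable under that ring.

\subsection{Polarizations and forms}\label{ss:dictionary}
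Let $V$ be a polarized representation over a finite ring $A$. Identify $V(-1)$ with $V$ as a module, and put
\begin{equation}\label{disp:h}
   h(x\otimes a,y\otimes b):=\langle x,y\rangle\otimes\ft^{-1}a\,c^{-1}(b)\in A\otimes\OO^\ur.
\end{equation}
On $V(-1)$ the identities \eqref{disp:pol} hold with $\chi^{-1}$ in place of $\chi$. Together with \eqref{disp:t} they give
\[
   h(g\xi,cgc^{-1}\eta)=g\bigl(h(\xi,\eta)\bigr)\quad\text{and}\quad
   h(\eta,c^2\xi)=\varepsilon c\bigl(h(\xi,\eta)\bigr)
\]
for $g\in\Gamma_\infty$ and $\xi,\eta\in V(-1)\otimes\OO^\ur$. Hence $h$ restricts to a form on $D(V)$, and it satisfies \eqref{disp:hphi} because $\varphi(\ft)=E\ft$.

Conversely, let $V$ be a representation of $\Gamma_\infty$, and let $h$ be a form on $D(V)$ satisfying \eqref{disp:hphi}. Extend $h$ to $V(-1)\otimes\OO^\ur$, linearly in the first variable and $c^{-1}$-linearly in the second. Then $\ft h$ takes $\varphi$-invariant values on $V\times V$. So it defines a perfect $A$-valued pairing, and this satisfies \eqref{disp:pol} for $g\in\Gamma_\infty$.

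\begin{lem}\label{st:cartier}
Let $V$ be a flat polarized representation over $\ZZ/p^m$ in the symplectic case, and let $G$ be a model of $V$. Regard the Cartier dual $G^\vee$ as a model of $V$ by means of the pairing. Then $\fM(G^\vee)=\fM(G)^\sharp$.
\end{lem}

\begin{proof}
For any $G$ killed by $p^m$, formula \eqref{disp:h} turns the Cartier pairing into a perfect pairing between $D(G(\ol K))$ and $D(G^\vee(\ol K))$. We show that $\fM(G)$ and $\fM(G^\vee)$ are dual lattices for it. If $G=X[p^m]$ for a $p$-divisible group $X$, this follows from the uniqueness in \eqref{st:classification}(iii), since the dual of $\fM(X)$ satisfies \eqref{disp:height}. In general $G$ is a closed subgroup of some $X[p^m]$, by Raynaud's embedding theorem \cite[3.1.1]{BBM82}. By exactness, $\fM(X[p^m])/\fM(G)$ has no $u$-torsion, and $\fM(G^\vee)$ is the image of $\fM(X^\vee[p^m])$. By exactness of $\Hom(-,\fS/p^m)$, this image is the dual of $\fM(G)$.
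\end{proof}

Now let $A$ be a coefficient ring. A \emph{self-dual Kisin module} over $A$ is a finite free $\fS_A$-module $\fM$ with a form $h$ and a semilinear endomorphism $\varphi$ satisfying \eqref{disp:hphi}. This identity forces $\Phi$ to be injective and $\fM^\varphi$ to contain $E\fM$. We say that a flat polarized representation $V$ over $A$ \emph{comes from} $\fM$ if we are given compatible isomorphisms $D(V/\fa V)\simeq(\fM/\fa\fM)[1/u]$, respecting $\varphi$ and $h$, for all open ideals $\fa\subset A$.

\begin{lem}\label{st:comesfrom}
For every self-dual Kisin module $\fM$ over $A$, there is a flat polarized representation coming from $\fM$, unique up to unique isomorphism.
\end{lem}

\begin{proof}
We may assume that $A$ is finite. By \eqref{st:classification}(i) and (ii), $\fM[1/u]=D(V)$ for a unique flat representation $V$ over $A$, which is free over $A$. The form $h$ gives a pairing on $V$ satisfying \eqref{disp:pol} for $g\in\Gamma_\infty$. The first of these identities says that a certain map $V\to\Hom_A(V^c,A)(1)$ is $\Gamma_\infty$-equivariant, where $V^c$ is the conjugate of $V$ by $c$. The target is flat: the $A$-module $A$ embeds in a sum of copies of its Pontryagin dual, so the target embeds in a sum of copies of the Cartier dual of $V^c$. By \eqref{st:classification}(ii), the map is $\Gamma_K$-equivariant.
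\end{proof}

\section{Local models}\label{s:locmod}

In this section $k$ is finite. We show that self-dual Kisin modules lift to characteristic $0$.

\subsection{Definition}\label{ss:locmod}
We have $\fS_\OO=\prod_\tau\OO[[u]]$, where $\tau$ runs through the embeddings $W\to\OO$. The involution $c$ permutes the factors without fixed points in the unramified unitary case, and it preserves each factor otherwise. Each polynomial $\tau(E)$ splits over $\OO$, with roots in the maximal ideal.

We shall use two standard facts about forms on finite free modules, valid because $p\neq2$ or the forms are alternating. Every form over $\fS_\FF$ lifts to $\fS_\OO$. And if $A\to A'$ is a surjection of coefficient rings, then every isometry between the reductions to $\fS_{A'}$ of two forms over $\fS_A$ lifts to $\fS_A$, since the scheme of isometries is smooth.

Let $P$ be a free $\fS_\OO$-module of rank $n$ with a form $h$. In the orthogonal case assume that $n$ is even. For a coefficient ring $A$ write $P_A:=P\otimes_{\fS_\OO}\fS_A$. The \emph{local model} $\mathcal M_P$ is the projective $\OO$-scheme whose points with values in an $\OO$-algebra $B$ are the $\fS_\OO\otimes_\OO B$-submodules
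\[
   \mathcal F\subset(P/EP)\otimes_\OO B
\]
which are isotropic for $h\bmod E$ and which, as $B$-modules, are locally direct summands of half the rank. We impose no determinant condition. By taking inverse images, the $\FF$-points of $\mathcal M_P$ are identified with the lattices $\fN\subset P_\FF$ such that $\fN=E\fN^\sharp$.

\subsection{Topological flatness of the local model}
Results of the following kind, for a fixed signature and more general level, are proved in \cite[\S6]{Gor05} and \cite{PR09}. The case we need is elementary.

\begin{prop}\label{st:locmod}
The generic fiber of $\mathcal M_P$ is dense.
\end{prop}

\begin{proof}
It suffices to lift each closed point of the special fiber after enlarging $\OO$. So let $\fN\subset P_\FF$ satisfy $\fN=E\fN^\sharp$. Since isometries lift, it is enough to lift the pair $(P_\FF,\fN)$ up to isometry.

First suppose that $c$ preserves the factors of $\fS_\OO$. We may then work on a single factor, over $S:=\FF[[u]]$. We claim that the pair is an orthogonal sum of pairs
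\begin{equation}\label{disp:plane}
   \bigl(Sb\oplus Sb',\ Su^\lambda b\oplus Su^{e-\lambda}b'\bigr),\qquad h(b,b)=h(b',b')=0,\quad h(b,b')=1,
\end{equation}
with $0\leq\lambda\leq e$, and possibly one pair of the shape $(P_0,u^{e/2}P_0)$.

Let $\lambda$ be maximal with $\fN\subset u^\lambda P_\FF$. By duality $u^{e-\lambda}P_\FF\subset\fN$. So $\lambda\leq e/2$, and if equality holds we are done. Otherwise choose $b\in P_\FF\smallsetminus uP_\FF$ with $u^\lambda b\in\fN$, and choose $b'\in P_\FF$ with $h(b,b')=1$. We have $h(b,b)\in u^{e-2\lambda}S\subset uS$. By Hensel's lemma we can make $b$ isotropic by adding to it an element of $u^{e-2\lambda}Sb'$, and this keeps $u^\lambda b$ in $\fN$. We then rescale $b'$, and make it isotropic by adding a multiple of $b$. (In the symplectic case no adjustment is needed.) Now $h$ is perfect on $Sb\oplus Sb'$, and $E^{-1}h$ is integral on $\fN$ and perfect on $Su^\lambda b\oplus Su^{e-\lambda}b'\subset\fN$. Hence these two planes split off orthogonally from $P_\FF$ and from $\fN$. The claim follows by induction.

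In the unramified unitary case, choose one $\tau$ in each orbit of $c$. Take a basis of the $\tau$-component of $P_\FF$ adapted to $\fN$, and take the dual basis of the conjugate component. This again decomposes the pair as in \eqref{disp:plane}, with $b$ and $b'$ now lying in conjugate components.

To lift \eqref{disp:plane}, write $\tau(E)=E_1E_2$ in $\OO[u]$ with $\deg E_1=\lambda$, and take the submodule spanned by $E_1b$ and $c(E_2)b'$ in a hyperbolic plane over $\OO[[u]]$. It remains to lift $(P_0,u^{e/2}P_0)$. In the symplectic and orthogonal cases $P_0$ has even rank, so after enlarging $\FF$ it is a sum of hyperbolic planes, and the same recipe applies. In the ramified unitary case the roots of $\tau(E)$ come in pairs $\pm a$, so $\tau(E)$ is a unit times $E_1c(E_1)$ for some $E_1\in\OO[u]$. We then take $(\wt P_0,E_1\wt P_0)$ for any lift $\wt P_0$ of $P_0$.
\end{proof}

\subsection{Lifting self-dual Kisin modules}
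The next proof adapts the construction in \cite[2.2.11]{Kis09}.

\begin{prop}\label{st:liftmodule}
Let $A$ be $\FF$ or $\FF[[t]]$, and let $V$ be a flat polarized representation over $A$ that comes from a self-dual Kisin module. In the orthogonal case assume that its rank is even. Then there are an $\OO$-flat coefficient ring $\wt A$, a surjection $\wt A\to A$, and a flat polarized representation over $\wt A$ lifting $V$.
\end{prop}

\begin{proof}
By \eqref{st:comesfrom}, it suffices to lift the self-dual Kisin module $\fM$. Choose a free $\fS_\OO$-module $P$ with a form lifting $\fM\otimes_A\FF$, and identify $\fM$ isometrically with $P_A$. The map $\Phi$ remains injective modulo the maximal ideal of $A$, so $\fM/\fM^\varphi$ is free over $A$. Hence, by \eqref{disp:hphi}, $\fM^\varphi/E\fM$ is an $A$-point of $\mathcal M_P$.

Let $\mathcal M'$ be the scheme-theoretic closure of the generic fiber of $\mathcal M_P$. Since $A$ is reduced, \eqref{st:locmod} shows that our point factors through $\mathcal M'$, and so through the completed local ring $B$ of $\mathcal M'$ at an $\FF$-point. Put $\wt A:=B[[T]]$. This ring is flat over $\OO$, and $B\to A$ extends to a surjection $\wt A\to A$.

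Let $\wt\fN\subset P_{\wt A}$ be the inverse image of the universal submodule $\mathcal F$. The quotient $P_{\wt A}/\wt\fN$ is free over $\wt A$. Hence $\wt\fN$ is flat over $\wt A$ and $\wt\fN\otimes_{\wt A}A=\fM^\varphi$. As $\fM^\varphi$ is free over $\fS_A$, it follows that $\wt\fN$ is free over $\fS_{\wt A}$. The pairing $E^{-1}h$ is defined on $\wt\fN$ because $\mathcal F$ is isotropic, and it is perfect because its reduction is. By \eqref{disp:hphi}, $\Phi$ is an isometry $(\varphi^*P_A,\varphi^*h)\to(\fM^\varphi,E^{-1}h)$. Lift it to an isometry
\[
   (\varphi^*P_{\wt A},\varphi^*h)\longrightarrow(\wt\fN,E^{-1}h).
\]
This makes $P_{\wt A}$ a self-dual Kisin module lifting $\fM$.
\end{proof}

\section{Models, lifts, and topological flatness}\label{s:main}

We are ready to prove the results announced in the introduction, granting one theorem whose proof we postpone.

\subsection{Self-dual lattices}\label{ss:selfdual}
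Let $M$ be a polarized \'etale $\varphi$-module over $\fS_\Lambda[1/u]$. For an integral lattice $L$, the module $L^\sharp/L$ has finite length, and $h$ induces on it a nondegenerate pairing with values in $\fS_\Lambda[1/u]/\fS_\Lambda$. Its isotropic submodules correspond to the integral lattices containing $L$.

\begin{thm}\label{st:key}
Let $L$ be maximal among the integral Kisin lattices in $M$, and put $Q:=L^\sharp/L$. Then $Q$ is killed by $p$ and by $u$. Moreover:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item if $e<p-1$, then $Q=0$;
\item if $e=p-1$, then $\varphi$ is bijective on $Q$, and $Q$ has no nonzero isotropic $\varphi$-stable submodule;
\item if $e>p-1$, then $Q$ has no nonzero isotropic submodule.
\end{enumerate}
\end{thm}

The proof occupies \S\ref{s:lattices}, which uses only \S\S\ref{ss:lattices}--\ref{ss:duality}.

Suppose now that $k$ is finite and that $\Lambda$ is a field containing $\FF$, so that $\fS_\Lambda=\prod_\tau\Lambda[[u]]$. Since $\varphi$ permutes the factors cyclically, $M$ is free. In the orthogonal and ramified unitary cases, the valuation of the Gram determinant of $h$ on each factor is well defined mod $2$, and we say that $M$ is \emph{even} if all these valuations are even. In the other two cases we declare every $M$ to be even.

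\begin{cor}\label{st:fields}
In this situation, suppose that $M$ is even and contains a Kisin lattice. Suppose also that $e\neq p-1$ or that we are in the symplectic case. Then $M$ acquires a self-dual Kisin lattice over a finite extension of $\Lambda$.
\end{cor}

\begin{proof}
Among all finite extensions of $\Lambda$ and all integral Kisin lattices $L$ over them, choose a pair for which $Q=L^\sharp/L$ has least length. Then \eqref{st:key} applies to $L$, and continues to apply after any further finite extension. Write $Q=\bigoplus_\tau Q_\tau$. We must show that $Q=0$.

Suppose that $e=p-1$, so that we are in the symplectic case, and let $f:=[k:\FF_p]$. If $Q_\tau\neq0$, then after a finite extension the linear operator $\varphi^f$ has an eigenvector $x\in Q_\tau$. The elements $x,\varphi x,\dotsc,\varphi^{f-1}x$ lie in distinct components, and so they span an isotropic $\varphi$-stable submodule. This contradicts \eqref{st:key}.

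Suppose that $e\neq p-1$, so that $Q$ has no nonzero isotropic submodule. In the symplectic case every cyclic submodule is isotropic, and in the unramified unitary case every $Q_\tau$ is isotropic. In the remaining cases $uh$ induces a nondegenerate symmetric or alternating bilinear form on the vector space $Q_\tau$. It has no nonzero isotropic vector over any finite extension, so $\dim Q_\tau\leq1$. But $\dim Q_\tau$ is the valuation of the Gram determinant of $L_\tau$, which is even.
\end{proof}

\begin{lem}\label{st:even}
If a polarized representation $V$ over $\FF$ satisfies \eqref{it:L1} and \eqref{it:L2}, then $D(V)$ is even.
\end{lem}

\begin{proof}
Let $\delta$ be the Gram determinant of a basis of $D(V)$. In the ramified unitary case $c(\delta)=\varepsilon^n\delta=\delta$ and $c(u)=-u$, which gives the result.

In the orthogonal case, let $a$ be the determinant of this basis with respect to an $\FF$-basis of $V$, and put $z:=\ft^{-n/2}a$. By \eqref{disp:h}, $\delta\in\FF^\times z^2$. The group $\Gamma_\infty$ acts on $z$ through the character $\det V\otimes\omega^{-n/2}$, which is unramified with values $\pm1$. Choose $z_0\in\ol k{}^\times$ on which it acts through the same character. Then $z/z_0\in\fS_\FF[1/u]$ and $z_0^2\in k^\times$, so $\delta$ has even valuation on each factor.
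\end{proof}

\subsection{The case \texorpdfstring{$e=p-1$}{e=p-1}}
We begin with two formal properties of self-dual lattices. They hold for every $e$ and every $\Lambda$.

\begin{lem}\label{st:witt}
Let $M$ be a polarized \'etale $\varphi$-module containing a Kisin lattice.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item If $M$ contains a self-dual Kisin lattice, then every maximal integral Kisin lattice is self-dual.
\item Let $N\subset M$ be an isotropic \'etale $\varphi$-submodule. Then $M$ contains a self-dual Kisin lattice if and only if $N^\perp/N$ does.
\end{enumerate}
\end{lem}

\begin{proof}
If $L_0$ is self-dual and $L$ is integral, then $L+(L_0\cap L^\sharp)=(L+L_0)\cap L^\sharp$ is a self-dual lattice containing $L$. This proves (i).

For (ii), given a Kisin lattice $L$, let $L_N$ be the image of $L\cap N^\perp$ in $N^\perp/N$. It is a Kisin lattice, and \eqref{disp:capdual} applied to $N^\perp$ gives $(L_N)^\sharp=(L^\sharp)_N$. This proves ``only if.''

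Conversely, let $L$ be a maximal integral Kisin lattice in $M$. Then $L+(L^\sharp\cap N)$ is also an integral Kisin lattice, so $L^\sharp\cap N=L\cap N$. By \eqref{disp:capdual} we get $L+N^\perp=L^\sharp+N^\perp$. Consequently
\[
   L^\sharp/L\simeq(L^\sharp\cap N^\perp)/(L\cap N^\perp)\simeq(L_N)^\sharp/L_N,
\]
compatibly with the pairings. If $N^\perp/N$ contains a self-dual Kisin lattice, then by (i) it contains one, say $L'$, with $L_N\subset L'$. The sum of $L$ and the inverse image of $L'$ in $L^\sharp\cap N^\perp$ is then a Kisin lattice, and by the display it is self-dual.
\end{proof}

\begin{prop}\label{st:critical}
Let $e=p-1$, let $\Lambda$ be finite, and let $V$ be a flat polarized representation over $\Lambda$. Then $D(V)$ contains a self-dual Kisin lattice if and only if $V_\an$ has no nonzero unramified subrepresentation.
\end{prop}

\begin{proof}
By \eqref{st:witt}(ii) we may assume that $V=V_\an$. Then $V$ is semisimple, and we may assume that $\Lambda$ is a field. Write $V$ as an orthogonal sum $V'\oplus V''$, where $V'$ is a sum of ramified irreducible representations and $V''$ is unramified. Since $e=p-1$, the equation $\varphi(\ft)=E\ft$ shows that $\ft\bmod p$ lies in $\ol k{}^\times u$. Note also that $\omega$ is unramified.

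We claim that a maximal integral Kisin lattice $L'$ in $D(V')$ is self-dual. If it is not, then by \eqref{st:key}(ii) the operator $\varphi$ is not nilpotent on $L'^\sharp/uL'^\sharp$. So it is bijective on some nonzero stable $k$-subspace $U$. For $x\in U$, choose lifts $x_i\in L'^\sharp$ of $\varphi^{-i}x$. Then $x\mapsto\lim_i\varphi^i(x_i)$ is a $k$-linear, $\varphi$-equivariant embedding $U\to L'^\sharp$. The space $U\otimes_k\ol k$ is spanned by $\varphi$-fixed vectors, and these give nonzero vectors of $V'(-1)$ fixed by the inertia subgroup of $\Gamma_\infty$. That subgroup surjects onto the tame inertia group of $K$, and wild inertia acts trivially on the semisimple representation $V'$. Hence $V'$ has a nonzero unramified subrepresentation, a contradiction.

On the other hand, $D(V'')=k((u))\otimes_kD_0$, where $D_0:=(V''(-1)\otimes\ol k)^{\Gamma_\infty}$, and the $\varphi$-stable $k\otimes\Lambda$-submodules of $D_0$ correspond to the subrepresentations of $V''$. By \eqref{disp:h}, $uh$ restricts to a perfect pairing $D_0\times D_0\to k\otimes\Lambda$. Therefore $L'':=uk[[u]]\otimes_kD_0$ is an integral Kisin lattice with $L''^\sharp/L''\simeq D_0$. An isotropic $\varphi$-stable submodule of this quotient corresponds to an isotropic subrepresentation of $V''$, and hence is zero. So $L'\oplus L''$ is a maximal integral Kisin lattice in $D(V)$. It is self-dual exactly when $V''=0$, and we conclude by \eqref{st:witt}(i).
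\end{proof}

\subsection{Self-dual models}
In this subsection $k$ is any perfect field of characteristic $p$.

\begin{thm}\label{st:models}
Let $V$ be a flat $\Gamma_K$-module of $p$-power order with a perfect, alternating, equivariant pairing into $\mu_{p^\infty}$. If $e\neq p-1$, then $V$ has a model $G$ for which the pairing extends to an isomorphism $G\simeq G^\vee$. If $e=p-1$, then it has one if and only if $V_\an$ has no nonzero unramified submodule.
\end{thm}

\begin{proof}
Regard $V$ as a polarized representation over $\Lambda=\ZZ/p^m$ for large $m$. By \eqref{st:classification} and \eqref{st:cartier}, the question is whether $D(V)$ contains a self-dual Kisin lattice. For $e=p-1$ this is answered by \eqref{st:critical}. For $e\neq p-1$, let $L$ be a maximal integral Kisin lattice. Since $h$ is alternating, every cyclic submodule of $L^\sharp/L$ is isotropic. Hence $L=L^\sharp$ by \eqref{st:key}.
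\end{proof}

\begin{rk}
The exception occurs for every $p$. Take $K=\QQ_p(\mu_p)$, and let $V=\FF_p^2$ be unramified, with Frobenius acting through an element of $SL_2(\FF_p)$ whose characteristic polynomial is irreducible. Then $V=V_\an$, so $V$ has no self-dual model. Since \eqref{it:L3} always holds in the symplectic case, the obstruction disappears after an extension of coefficients.
\end{rk}

\subsection{Barsotti--Tate lifts}
For the remainder of this section $k$ is finite.

\begin{thm}\label{st:lift}
A flat polarized representation $V$ over $\FF$ lifts, after enlarging $\OO$, to a polarized Barsotti--Tate representation over $\OO$ if and only if it satisfies \eqref{it:L1}, \eqref{it:L2}, and \eqref{it:L3}.
\end{thm}

\begin{proof}
Enlarge $\OO$ so that a maximal isotropic subrepresentation of $V\otimes\ol\FF_p$ is defined over $\FF$. Suppose that the three conditions hold. After a further enlargement, $D(V)$ contains a self-dual Kisin lattice: this follows from \eqref{st:fields} and \eqref{st:even} if $e\neq p-1$, and from \eqref{st:critical} if $e=p-1$. By \eqref{st:liftmodule}, $V$ has a flat polarized lift over an $\OO$-flat coefficient ring $\wt A$. A maximal ideal of $\wt A[1/p]$ gives a local homomorphism from $\wt A$ to the ring of integers of a finite extension of $\OO[1/p]$, and hence the desired lift.

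Conversely, let $T$ be a polarized Barsotti--Tate lift, with $p$-divisible group $X$. The module $\fM(X)$ is free over $\fS$, and hence projective over the regular ring $\fS_\OO$. Its dual with respect to $h$ also satisfies \eqref{disp:height}, so $\fM(X)$ is self-dual by \eqref{st:classification}(iii). Its reduction is a self-dual Kisin lattice in $D(V)$. This gives \eqref{it:L3}, by \eqref{st:critical}. It also gives \eqref{it:L2}, because the Gram determinant of this lattice is a unit $\delta$ with $c(\delta)=\varepsilon^n\delta$.

Finally, in the orthogonal case $T$ is isomorphic to its Cartier dual. So its two Hodge--Tate weights have equal multiplicity at each embedding of $K$, and $n$ is even. The character $\det T\otimes\chi^{-n/2}$ is crystalline of order at most $2$, hence unramified. This gives \eqref{it:L1}.
\end{proof}

\subsection{Topological flatness of \texorpdfstring{$R^\fl_V$}{the deformation ring}}
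To prove topological flatness we must find self-dual models in one-parameter families. This is why we allowed infinite fields $\Lambda$.

\begin{lem}\label{st:family}
Let $A=\FF[[t]]$, and let $V$ be a flat polarized representation over $A$ such that $D(V/tV)$ is even. Suppose that $e\neq p-1$ or that we are in the symplectic case. Then, after $A$ is replaced by its integral closure in a finite extension of $\FF((t))$ and $\OO$ is enlarged accordingly, $V$ comes from a self-dual Kisin module.
\end{lem}

\begin{proof}
Put $M_m:=D(V/t^mV)$ and $M:=\varprojlim M_m$. We first construct a free $\fS_A$-module $\fL\subset M$ satisfying \eqref{disp:height}, by a variant of the argument of \cite[2.3.1]{Ray74}. The set of $A$-stable Kisin lattices in $M_m$ is nonempty, and it is finite by \eqref{st:bound}. So we may choose such lattices $L_m$ in such a way that $L_{m+1}$ maps onto $L_m$ for all $m$. Put
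\[
   L^{(j)}:=\bigl\{\,x\in M\bigm|t^jx\in\varprojlim L_m\,\bigr\}\qquad(j\geq0).
\]
These form an increasing sequence of $\varphi$-stable $\fS_A$-modules. Multiplication by $t^j$ identifies the image of $L^{(j)}$ in $M_m$ with $L_{m+j}\cap t^jM_{m+j}$, so this image is a Kisin lattice. By \eqref{st:bound}, the images in $M_1$ are constant for $j\geq j_0$, say.

Let $\fL:=L^{(j_0)}$, and let $b_1,\dotsc,b_n\in\fL$ lift an $\fS_\FF$-basis of its image in $M_1$. For $j\geq j_0$ we have $L^{(j)}\subset\sum_i\fS_\FF b_i+tL^{(j+1)}$. Iterating gives $\fL=\bigoplus_i\fS_Ab_i$. Each $\fL/t^m\fL$ is a Kisin lattice in $M_m$, so $\fL$ satisfies \eqref{disp:height}.

The dual of $\fL/t^m\fL$ is also a Kisin lattice. Applying \eqref{st:bound} for all $m$, we see that the Gram matrix of the $b_i$ and its inverse have entries in $u^{-e}\fS_A$. In particular, on each factor $A[[u]]$ of $\fS_A$, the Gram determinant is a unit times a power of $u$, and the exponent can be read off modulo $t$. Let $\Lambda:=\FF((t))$ and $\fL_\Lambda:=\fL\otimes_{\fS_A}\fS_\Lambda$. We have shown that $\fL_\Lambda[1/u]$ is an even polarized \'etale $\varphi$-module containing a Kisin lattice. By \eqref{st:fields}, after extending $A$ we may assume that it contains a self-dual Kisin lattice $L'$.

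Put $\fM:=\fL[1/u]\cap L'$. This module is stable under $\varphi$, and by \eqref{st:bound} it lies between $u^e\fL$ and $u^{-e}\fL$. Since $(u^{-e}\fL/u^e\fL)[1/t]=u^{-e}\fL_\Lambda/u^e\fL_\Lambda$, it generates $L'$. The quotient $u^{-e}\fL/\fM$ has no $t$-torsion, so it has projective dimension at most $1$ over the two-dimensional regular ring $\fS_A$. Hence $\fM$ is free. Its Gram matrix and the inverse of that matrix have entries in $\fS_A[1/u]\cap\fS_\Lambda=\fS_A$. Thus $\fM$ is a self-dual Kisin module, and $V$ comes from it because $\fM[1/u]=\fL[1/u]$.
\end{proof}

\begin{thm}\label{st:topflat}
Let $V$ be a flat polarized representation over $\FF$ satisfying \eqref{it:L1} and \eqref{it:L2}. Suppose that $e\neq p-1$ or that we are in the symplectic case. Then $R^\fl_V$ is topologically flat.
\end{thm}

\begin{proof}
Write $R:=R^\fl_V$, and let $J\subset R$ be the ideal of $p$-power torsion elements. It suffices to show that $J$ is nilpotent.

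Let $\fq\subset R$ be a prime containing $p$ with $\dim R/\fq\leq1$. After enlarging $\OO$, the normalization $A$ of $R/\fq$ is $\FF$ or $\FF[[t]]$. After a finite extension of $A$, the specialization to $A$ of the universal representation comes from a self-dual Kisin module, by \eqref{st:even} together with \eqref{st:fields} or \eqref{st:family}. Apply \eqref{st:liftmodule}, and lift the given basis over $A$ to a basis over $\wt A$. We find that $R\to A$ factors through a ring without $p$-torsion. Hence $J\subset\fq$.

In a Noetherian local ring, the intersection of the primes of dimension at most $1$ is the nilradical. Applying this to $R/pR$, we see that a power of $J$ lies in $pR$. Since $J$ is killed by a power of $p$, it is nilpotent.
\end{proof}

In view of \S\ref{ss:obs}, the Main Theorem is the symplectic case of \eqref{st:lift} and \eqref{st:topflat}. We make no assertion about topological flatness in the orthogonal and unitary cases when $e=p-1$.

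\subsection{Hilbert modular forms}
Already for $GSp_2=GL_2$, the Main Theorem yields a form of Mazur's principle at $p$ that is free of the hypothesis $e<p-1$ in Jarvis \cite{Jar04}. The global input is entirely due to Gee and Kisin. For the description of the weights in terms of crystalline lifts, see \cite{GLS15}.

\begin{cor}
Let $p>2$, let $F$ be a totally real field, and let $\ol\rho\colon\Gamma_F\to GL_2(\ol\FF_p)$ be modular. Assume that $\ol\rho|_{\Gamma_{F(\mu_p)}}$ is irreducible and, if $p=5$, that its projective image is not $A_5$. Suppose that for every $v\mid p$ the representation $\ol\rho|_{\Gamma_{F_v}}$ is flat and $\omega^{-1}\det\ol\rho$ is unramified at $v$. Then $\ol\rho$ arises from a Hilbert modular form of parallel weight $2$ and level prime to $p$.
\end{cor}

\begin{proof}
Under the global hypotheses, the conclusion holds as soon as each $\ol\rho|_{\Gamma_{F_v}}$ with $v\mid p$ has a crystalline lift with Hodge--Tate weights $\{0,1\}$ at every embedding. This is the case of the trivial weight in \cite[Theorem B]{GK14}. After an unramified twist, $\ol\rho|_{\Gamma_{F_v}}$ has determinant $\omega$. The Main Theorem then provides such a lift, which we twist back.
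\end{proof}

\section{Maximal lattices}\label{s:lattices}

It remains to prove \eqref{st:key}. We keep the notation of \S\S\ref{ss:lattices}--\ref{ss:duality}.

\subsection{Quotients of Kisin lattices}
Consider the abelian category of triples $(Q,\Phi,\Psi)$, where $Q$ is an $\fS_\Lambda$-module of finite length and
\[
   \Phi\colon\varphi^*Q\to Q\quad\text{and}\quad\Psi\colon Q\to\varphi^*Q
\]
are linear maps whose composites in both orders are multiplication by $E$. We write $\varphi x:=\Phi(1\otimes x)$, so that
\begin{equation}\label{disp:psiphi}
   \Psi(\varphi x)=E\otimes x\qquad\text{for }x\in Q.
\end{equation}
A subobject is a submodule $Q'$ with $\varphi(Q')\subset Q'$ and $\Psi(Q')\subset\varphi^*Q'$.

On an \'etale $\varphi$-module put $\Psi:=E\Phi^{-1}$. Then \eqref{disp:height} says that $\varphi(L)\subset L$ and $\Psi(L)\subset\varphi^*L$. Hence for Kisin lattices $L\subset L'$ the quotient $L'/L$ is a triple, and its subobjects correspond to the Kisin lattices between $L$ and $L'$.

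\subsection{Simple objects}
The first lemma is a version of Raynaud's results for small ramification \cite[\S3.3]{Ray74}.

\begin{lem}\label{st:small}
Suppose that $e\leq p-1$, and let $Q$ be a nonzero triple killed by $p$. Then $e=p-1$, $uQ=0$, $\varphi$ is bijective on $Q$, and every $\varphi$-stable submodule of $Q$ is a subobject.
\end{lem}

\begin{proof}
Write $Q$ as a direct sum of indecomposable modules, of lengths $n_i\geq1$. Then $\varphi^*Q$ is a sum of indecomposable modules of lengths $pn_i$, and $E\varphi^*Q$ has length $\sum_i(pn_i-e)$. Since $E\varphi^*Q\subset\Psi(Q)$, we get
\[
   \sum_i\bigl((p-1)n_i-e\bigr)\leq0.
\]
This forces $e=p-1$ and $n_i=1$ for all $i$. For $x\neq0$ we have $u^{p-1}\otimes x\neq0$ in $\varphi^*Q$, so $\varphi$ is injective by \eqref{disp:psiphi}. As $\varphi$ is semilinear for an automorphism of $\fS_\Lambda/(p,u)$, it is bijective on every $\varphi$-stable submodule $Q'$. Then \eqref{disp:psiphi} gives $\Psi(Q')\subset\varphi^*Q'$.
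\end{proof}

For large ramification there is no comparable restriction on all triples, but the simple ones are still very special.

\begin{lem}\label{st:simple}
Suppose that $e\geq p$, and let $Q$ be a simple triple. Then $Q$ is killed by $p$ and by $u$, and at least one of $\Phi$ and $\Psi$ is zero.
\end{lem}

\begin{proof}
The submodule $pQ$ is a proper subobject, hence zero. So $E$ acts on $\varphi^*Q$ as a multiple of $u^p$. Since $u^p\otimes x=1\otimes ux$, formula \eqref{disp:psiphi} shows that
\begin{equation}\label{disp:socle}
   ux=0\quad\Longrightarrow\quad\varphi x\in\ker\Psi.
\end{equation}

Suppose first that $\Psi$ is injective, and let $Q'\neq0$ be the kernel of $u$ on $Q$. By \eqref{disp:socle}, $\varphi(Q')=0$. By flatness of $\varphi$, the kernel of $u^p$ on $\varphi^*Q$ is $\varphi^*Q'$, and it contains $\Psi(Q')$. So $Q'$ is a subobject. Hence $Q=Q'$ and $\Phi=0$.

Suppose now that $\Psi$ is not injective. Let $j\geq0$ be the largest integer for which
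\[
   Q':=\ker\Psi\cap u^jQ
\]
is nonzero. By maximality of $j$ we have $uQ'=0$. Thus $\varphi(Q')$ lies in $\ker\Psi$ by \eqref{disp:socle}, and it also lies in $u^{pj}Q\subset u^jQ$. So $\varphi(Q')\subset Q'$, while $\Psi(Q')=0$. Again $Q'$ is a subobject. Hence $Q=Q'$ and $\Psi=0$.
\end{proof}

\subsection{Proof of the theorem on maximal lattices}

\begin{proof}[Proof of \eqref{st:key}]
If $L'$ is a lattice between $L$ and $L^\sharp$, then the orthogonal complement of $L'/L$ in $Q$ is $L'^\sharp/L$. Hence the orthogonal complement of a subobject $Q'$ is a subobject. The isotropic subobject $Q'\cap Q'^\perp$ is zero by maximality of $L$, and taking complements gives $Q'+Q'^\perp=Q$. It follows that $Q$ is an orthogonal direct sum of simple triples $Q_i$, each satisfying $Q_i\cap Q_i^\perp=0$. In particular $pQ=0$. If $e\leq p-1$, all the assertions now follow from \eqref{st:small}.

Let $e\geq p$. By \eqref{st:simple}, $uQ=0$, and on each $Q_i$ one of $\Phi$ and $\Psi$ vanishes. We claim that both vanish. Indeed, \eqref{disp:hphi} and the equality $c(E)=E$ give
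\[
   h(\Phi x,y)=(\varphi^*h)(x,\Psi y)\qquad\text{for }x\in\varphi^*M,\ y\in M,
\]
and the same identity holds for the induced pairings on $Q$ and $\varphi^*Q$. If $\Psi$ vanishes on $Q_i$, it follows that $\Phi(\varphi^*Q_i)\subset Q_i\cap Q_i^\perp=0$. If $\Phi$ vanishes on $\varphi^*Q_i$, it follows by flat base change that
\[
   \Psi(Q_i)\subset\varphi^*Q_i\cap(\varphi^*Q_i)^\perp=\varphi^*(Q_i\cap Q_i^\perp)=0.
\]
This proves the claim.

Therefore $\Phi$ and $\Psi$ are both zero on $Q$, and every submodule of $Q$ is a subobject. By maximality of $L$, no nonzero submodule is isotropic.
\end{proof}

\begin{rk}
This section uses only that $E$ is fixed by $c$ and is congruent mod $p$ to a unit times $u^e$. So \eqref{st:key} holds for lattices of any height $r\geq1$, with $E^r$ in place of $E$ in \eqref{disp:height} and \eqref{disp:hphi}, and with $er$ in place of $e$. In particular, in the symplectic case, the existence of a lattice of height at most $r$ implies the existence of a self-dual one whenever $er\neq p-1$.
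\end{rk}

\end{document}
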